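# Monotone flattening and shape reversal of the shadow of a rotating black hole with quintessential energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how quintessential energy changes the shape of the shadow of a rotating black hole, (i) in vacuum and (ii) in a plasma with radial power-law density. In vacuum we prove that the shadows seen by a distant observer, rescaled to equal width, are strictly nested: they flatten as the quintessential parameter $c$ grows. This holds for every equation of state $-1<\omega_q<-1/3$, every spin $0<a\le M$ and every off-axis inclination. The ratio of height to width starts above one, equals one at a single value $c_*$, and then falls to zero. The previously reported rounding of the shadow is therefore the first stage of a reversal from prolate to oblate. For $\omega_q=-2/3$ and slow rotation, $c_*=3/(50M)$. We also give an exact criterion for the reversal at finite distance, independent of the observer's velocity. For an edge-on observer we prove that the reversal survives in the power-law plasma, without assuming low density and although the ray equations do not separate.

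## 1 Introduction

The images of M87* and Sgr A* [1] have made the black hole shadow [2] an object of observation. A distant observer sees the Kerr shadow as prolate, that is, longer along the projected spin axis than across it. This deformation is measured by a distortion parameter [3] or by the two diameters [4, 5].

The accelerated expansion of the Universe motivates the study of black holes surrounded by dark energy. A common model is the Kiselev metric [6], whose source is an anisotropic fluid [7], together with its rotating version [8]. Abdujabbarov, Toshmatov, Stuchlík and Ahmedov [9] plotted the shadow of the rotating solution for $\omega_q=-2/3$ and $c\le0.05$. They concluded that quintessence enlarges the shadow and makes it rounder.

Later studies added charges or placed the observer between the horizons [10–12]. They evaluate the shape at sample parameters, and the reported trends differ: the shadow becomes rounder with $c$ in [11] and slightly more deformed in [12]. The closest analytic result is due to Kobialko and Gal'tsov [13], who expand the axis ratio through fifth order in the spin for small, asymptotically flat deformations of Kerr. We know of no earlier result that controls the shape for all spins and all admissible $c$.

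Two further points need care. First, the metric has a cosmological horizon, so the position and motion of the observer matter [14, 15]. Second, a radial power-law plasma violates the condition for separating the Hamilton–Jacobi equation [16, 17].

The paper is organized as follows. Section 2 describes the metric and Sect. 3 the photon orbits. Section 4 contains the main result, Theorem 1, and the criterion at finite distance. Section 5 treats the plasma, and Sect. 6 summarizes the results. We set $G$ and the speed of light equal to one.

## 2 The rotating black hole with quintessential energy

### 2.1 Metric and horizons

The line element is [8]

$$
ds^2=-\frac{\Delta}{\varrho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\varrho^2}{\Delta}dr^2+\varrho^2d\theta^2+\frac{\sin^2\theta}{\varrho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{1}
$$

where $\varrho^2=r^2+a^2\cos^2\theta$ and

$$
\Delta=r^2-2Mr+a^2-c\,r^{2\sigma},\qquad \sigma=\frac{1-3\omega_q}{2}\in(1,2).
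$$

Throughout, $0<a\le M$ and the observer's inclination satisfies $0<\theta_0<\pi$. We use the variable $z=r^2$, and **a prime denotes $d/dz$**. We also write

$$
\delta=\sigma-1,\qquad s=a\sin\theta_0,\qquad \Sigma=z+a^2\cos^2\theta_0,\qquad F=\Delta-s^2 .
$$

The Killing vector $\partial_t$ is timelike at $(r,\theta_0)$ exactly when $F>0$. Such points exist with $r>M$ when

$$
0<c<c_{\max}=\max_{r>M}\frac{r^2-2Mr+a^2\cos^2\theta_0}{r^{2\sigma}}, \tag{2}
$$

and we assume this. For $\omega_q=-2/3$ and $\theta_0=\pi/2$, $c_{\max}=1/(8M)$.

The function $\Delta$ is positive at $r=0$, negative at $r=M$, positive where $F>0$, and negative at large $r$. Since $d^3\Delta/dr^3<0$, it has exactly three positive zeros, all simple. The outer two, $M<r_h<r_c$, are the event horizon and the cosmological horizon. We call $I=(z_h,z_c)$ the exterior.

### 2.2 An inequality for the metric function

With $m=M/r$ and $g=cz^\delta$,

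$$
\Delta'=1-m-\sigma g,\qquad z\Delta''=\frac m2-\sigma\delta g,\qquad -z^2\Delta'''=\frac{3m}{4}-\sigma\delta(1-\delta)g. \tag{3}
$$

Thus $\Delta''$ changes sign once, from positive to negative, at $z_0=r_0^2$, where

$$
2\sigma\delta\,c\,r_0^{2\sigma-1}=M. \tag{4}
$$

**Lemma 1.** *Let $\nu=\Delta'^2-2\Delta\Delta''$. On $I$,*

$$
z\nu\ge\Delta(\Delta'+\sigma\delta g). \tag{5}
$$

*Proof.* By (3), $\Delta'+2z\Delta''+\sigma\delta g=1-\sigma^2g$. The left side of (5) minus the right side is therefore $z\Delta'^2-\Delta(1-\sigma^2g)$. This is nonnegative if $\sigma^2g\ge1$. Otherwise we use $\Delta\le z[(1-m)^2-g]$, which follows from $a\le M$, and obtain the lower bound

$$
z\Big\{(1-m-\sigma g)^2-\big[(1-m)^2-g\big](1-\sigma^2g)\Big\}=zg\,[1-\sigma(1-m)]^2\ge0.\qquad\square
$$

## 3 Photon motion

Consider a ray with energy $E$ and angular momentum $L$ that reaches the observer with polar momentum $p_\theta$. Put $j=L/\sin\theta_0-sE$. In Mino time $\lambda$ the radial equation is

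$$
\Big(\frac{dr}{d\lambda}\Big)^2=(E\Sigma-sj)^2-\Delta\,(j^2+p_\theta^2). \tag{6}
$$

Future-directed rays have $E\Sigma-sj>0$ in the exterior. Define

$$
x_+=\min_I\frac{\Sigma}{\sqrt\Delta+s},\qquad x_-=-\min_{I\cap\{F>0\}}\frac{\Sigma}{\sqrt\Delta-s}. \tag{7}
$$

Both minima are attained inside $I$, and $sx_+<\Sigma(z_h)$ because $\sqrt\Delta$ has infinite slope at $z_h$.

A ray that passes the two minimizing radii satisfies $E\Sigma-sj\ge\sqrt\Delta\,|j|$ at both. Hence $E>0$ and $x_-\le j/E\le x_+$. We label these rays by

$$
x=j/E=-\alpha-s,\qquad y=p_\theta/E=\beta,
$$

where $(\alpha,\beta)$ are the celestial coordinates used in [2, 9].

For $sx<\Sigma(z_h)$ put

$$
P=\Sigma-sx,\qquad K(x)=\min_{z\in I}\frac{P^2}{\Delta},\qquad B(x)=K(x)-x^2 . \tag{8}
$$

The function $P^2/\Delta$ diverges at both ends of $I$. At a critical point $P\Delta'=2\Delta$, so $\Delta'>0$, and Lemma 1 gives $\nu>0$. The second derivative there is $2\nu/(\Delta\Delta'^2)>0$. The critical point $z(x)$ is therefore unique and depends smoothly on $x$ and $c$. It is the radius of a spherical photon orbit, and

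$$
sx=\Sigma-\frac{2\Delta}{\Delta'},\qquad K=\frac{4\Delta}{\Delta'^2},\qquad \frac{dz}{dx}=-\frac{s\Delta'^2}{\nu}<0. \tag{9}
$$

The first two relations are the standard parametrization for a general mass function [18]. Differentiating the minimum in (8) gives

$$
K_x=-\frac{4s}{\Delta'},\qquad K_{xx}=-\frac{4s^2\Delta''}{\nu},\qquad K_c=\frac{4z^\sigma}{\Delta'^2}. \tag{10}
$$

By (7), $B>0$ on $(x_-,x_+)$ and $B(x_\pm)=0$. We call the interval of radii $z(x)$ with $x_-\le x\le x_+$ the *shell*. Its endpoints are the two minimizers in (7).

## 4 The shadow in vacuum

### 4.1 The sky of a distant observer

The shadow is the closure of the set of directions whose rays, traced backwards, reach the event horizon. By Sect. 3, for every observer beyond the shell it is

$$
S_c=\{(x,y):\ x_-\le x\le x_+,\ \ y^2\le B(x)\}. \tag{11}
$$

We call $(x_\pm,0)$ the *tips* and the segment between them the *horizontal diameter*. Since $K_c>0$, the set $S_c$ grows with $c$, as observed in [9].

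The plane $(x,y)$ has a direct meaning, even though no static observer exists at infinity. Following [14], let the observer recede beyond the cosmological horizon. In the Carter frame [19], continued to $\Delta<0$, the spatial momentum of the ray is proportional to $(P/\sqrt{|\Delta|},x,y)$. The ray therefore appears in the tangent plane of the sky at

$$
\frac{\sqrt{|\Delta|}}{\Sigma-sx}\,(x,y)=\sqrt c\;r^{\sigma-2}\,[1+o(1)]\,(x,y),\qquad r\to\infty .
$$

Because $\sigma<2$, the shadow becomes small. Aberration is conformal, so a bounded boost acts on it as a similarity in the limit. Thus the **shape** of $S_c$ is the shape seen by a distant observer.

### 4.2 Prolate and oblate shadows

The disc on the horizontal diameter is $y^2\le(x-x_-)(x_+-x)$. We call the shadow *prolate* if it contains this disc and *oblate* if it lies in it.

The function $B-(x-x_-)(x_+-x)$ vanishes at $x_\pm$, and its second derivative is $K_{xx}$. From (10),

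$$
\Delta''>0\text{ on the shell}\ \Rightarrow\ \text{prolate},\qquad \Delta''<0\text{ on the shell}\ \Rightarrow\ \text{oblate}. \tag{12}
$$

In both cases the edge meets the circle only at the tips. By (3), the mass and the quintessence contribute to $\Delta''$ with opposite signs.

### 4.3 Monotone flattening

Let $\widehat S_c$ be the shadow translated and rescaled so that its horizontal diameter is $[-1,1]$. Let $\mathcal A(c)$ be its height divided by its width.

**Theorem 1.** *Let $-1<\omega_q<-1/3$, $0<a\le M$ and $0<\theta_0<\pi$.*

*(a) If $0<c<\tilde c<c_{\max}$, then $\widehat S_{\tilde c}\subset\widehat S_c$, and the two edges meet only at the tips.*

*(b) The ratio $\mathcal A(c)$ is continuous and strictly decreasing. It exceeds $1$ for small $c$ and tends to $0$ as $c\to c_{\max}$. In particular, $\mathcal A=1$ at exactly one value $c_*$.*

The proof separates a change of $c$ into a translation, a dilation and a remainder. On the shell define

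$$
X=\Delta'-\frac{2F}{\Sigma},\qquad Y=\frac{z^\sigma}{\Sigma\Delta'} .
$$

Equations (9) and (10) give

$$
2B-xB_x=\frac{4\Sigma}{\Delta'},\qquad B_x=-\frac{4\Sigma}{\Delta'}\,\frac{X}{2s},\qquad B_c=\frac{4\Sigma}{\Delta'}\,Y. \tag{13}
$$

Up to a common positive factor, dilations, translations and changes of $c$ thus correspond to the functions $1$, $X$ and $Y$.

**Lemma 2.** *On the shell, $X'<0$ and $Y$ is a strictly convex function of $X$.*

*Proof of Theorem 1, assuming Lemma 2.* At the tips, (13) gives $xB_x=-4\Sigma/\Delta'\ne0$, so $x_\pm$ are smooth in $c$. Write $x=x_0+\ell\tau$, with $x_0=(x_++x_-)/2$ and $\ell=(x_+-x_-)/2$. The rescaled edge has squared height $b(\tau,c)=B/\ell^2$. With a dot for $d/dc$,

$$
\ell^2\,\partial_cb=B_c+\Big(\dot x_0-\frac{\dot\ell x_0}{\ell}\Big)B_x-\frac{\dot\ell}{\ell}(2B-xB_x)=\frac{4\Sigma}{\Delta'}\,\big(Y-\lambda_1X-\lambda_0\big),
$$

where $\lambda_0$ and $\lambda_1$ do not depend on $\tau$.

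The last bracket is strictly convex in $X$. It vanishes at both tips, since $b(\pm1,c)=0$ for every $c$. It is therefore negative between them, and $\partial_cb<0$ for $|\tau|<1$. This proves (a). It also proves that $\mathcal A=\max_\tau\sqrt b$ is continuous and strictly decreasing.

As $c\to0$, the number $|x_-|$ stays bounded, because it increases with $c$. Since $\sqrt\Delta<r$ on $I$, Eq. (7) shows that the outer radius of the shell is less than $|x_-|$. Meanwhile $r_0\to\infty$ by (4). For small $c$ the shadow is therefore prolate by (12), and $\mathcal A>1$.

Now let $c\to c_{\max}$. Then $\mu=\max_IF\to0$, while $z_c$ stays bounded. At the point $z_m$ where $F=\mu$,

$$
B(x)\le\frac{(\Sigma-sx)^2}{\Delta}-x^2\le\frac{\Sigma(z_m)^2}{\mu}, \tag{14}
$$

where the second step is maximization over $x$. On the other hand, (7) gives

$$
|x_-|=\min\frac{\Sigma(\sqrt\Delta+s)}{F}\ge\frac{2sM^2}{\mu}.
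$$

Hence $\mathcal A=O(\sqrt\mu)\to0$. $\square$

*Proof of Lemma 2.* On the shell introduce

$$
p=\frac{z\Delta''}{\Delta'},\quad k=\frac{\sigma\delta g}{\Delta'}>0,\quad q=-\frac{z^2\Delta'''}{\Delta'},\quad w=-\frac{zX'}{\Delta'},\quad \varepsilon=1-\frac z\Sigma ,
$$

and put $d=p-\delta$ and $\rho=\delta+\tfrac12$. From (3),

$$
u\equiv\frac m{\Delta'}=2(p+k)>0,\qquad q=\frac32p+\rho k,\qquad m=\frac{u}{1+u+k/\delta}. \tag{15}
$$

**Step 1: four bounds.** Differentiating $X$ and using (9),

$$
-X'=-\Delta''+\frac{2\Delta'}{\Sigma}-\frac{2F}{\Sigma^2}=\frac{\nu}{2\Delta}+\frac{s^2\Delta'^2B}{2\Delta\Sigma^2}.
$$

Since $B\ge0$ on the shell, Lemma 1 gives

$$
w\ge\frac{1+k}{2}. \tag{16}
$$

In particular $X'<0$.

With $t=1-\varepsilon$, the same derivative can be written as

$$
-zX'=m\big(4t^2-2t-\tfrac12\big)+g\big(2t^2-2\sigma t+\sigma\delta\big).
$$

The first bracket is at most $3/2$. The second is convex in $t$ and equals $\delta(\delta-1)<0$ at both $t=\delta$ and $t=1$. Therefore

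$$
w\le3(p+k)\qquad\text{if }1-\varepsilon\ge\delta. \tag{17}
$$

Next, $a\le M$ gives $\varepsilon\le m^2/(1+m^2)$, and (15) gives $m\le u/(1+u)$. The identity

$$
(1+4u)(1+2u+2u^2)-25u^2=(u-1)^2(8u+1)
$$

then yields

$$
\varepsilon\le\frac{u^2}{1+2u+2u^2}\le\frac{1+8p+8k}{25}. \tag{18}
$$

Finally, if $p>\delta$, then $2p(1+u+k/\delta)>2p+2k=u$, so $m<2p$. Hence

$$
\varepsilon<4p^2\qquad\text{if }d>0. \tag{19}
$$

**Step 2: reduction to an algebraic inequality.** Put $C=z^\sigma/\Delta'$ and $\Omega=-\Sigma^2X'>0$. Then

$$
\frac{dY}{dX}=-\frac{\Sigma C'-C}{\Omega},\qquad \Omega'=-\Sigma^2\Delta''' .
$$

Since $X'<0$, the derivative $d^2Y/dX^2$ has the sign of

$$
C''\Omega+\Sigma\Delta'''(\Sigma C'-C).
$$

We have $zC'/C=\sigma-p$ and $z^2C''/C=G$, where

$$
G=\sigma\delta-2\sigma p+2p^2+q=d\big(2p-\tfrac12\big)+\rho(k+\delta).
$$

After removing the positive factor $\Sigma^2\Delta'C/z^3$, it remains to prove

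$$
J\equiv Gw+q(d-\varepsilon)>0. \tag{20}
$$

If $G>0$ and $q(d-\varepsilon)\ge0$, this is immediate. Steps 3 and 4 treat the other two cases.

**Step 3: the case $G\le0$.** If $d\le0$, then

$$
G\ge\rho\delta-2p(\delta-p)\ge\rho\delta-\frac{\delta^2}{2}>0 .
$$

So $d>0$, and $G\le0$ then forces $\delta<p<1/4$. By (19), $1-\varepsilon>3/4>\delta$, so (17) applies:

$$
\begin{aligned}
J&\ge3(p+k)G+q(d-\varepsilon)\\
&=6(p+k)pd+\big(\rho-\tfrac32\big)kd+3\rho(p+k)(k+\delta)-q\varepsilon .
\end{aligned}
$$

We use $\rho>1/2$, $d<p+k$ and $q\le\frac32(p+k)$, and then $\delta\ge4p\delta$ and (19):

$$
\frac{J}{p+k}\ge\frac k2+\frac32\,(4pd+\delta-\varepsilon)\ge\frac32\,(4p^2-\varepsilon)>0 .
$$

**Step 4: the case $G>0$ and $q(d-\varepsilon)<0$.** If $d>\varepsilon$, then $p>0$ and hence $q>0$, a contradiction. So $d<\varepsilon$ and $q>0$. By (16) and (18),

$$
2J\ge G(1+k)+(3p+2\rho k)\Big(d-\frac{1+8p+8k}{25}\Big)=\frac{9\rho}{25}k^2+L_1k+L_0,
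$$

where

$$
L_1=2p^2-\frac{39+32\delta}{50}\,p+\frac{23+46\delta}{50}-\delta^2,
$$

$$
L_0=\frac{p^2}{25}+\frac{19p}{50}+(\delta-p)(1+\delta-4p).
$$

The coefficient $L_1$ is concave in $\delta$. At $\delta=0$ it equals $2p^2-0.78p+0.46$, and at $\delta=1$ it equals $2p^2-1.42p+0.38$. Both quadratics have negative discriminant, so $L_1>0$.

For $L_0$, let $R=(\delta-p)(1+\delta-4p)$ and consider three ranges of $p$.

- If $p\le0$, then $R>|p|$.
- If $0<p\le\delta$, then $R\ge2(\delta-p)(\delta-2p)\ge-\frac38p\delta\ge-\frac38p$. The middle inequality holds because $2\delta^2-\frac{45}{8}p\delta+4p^2$ has negative discriminant.
- If $p>\delta$, then $R\ge-d(1-3p)$. This is nonnegative for $p\ge1/3$. For $p<1/3$ we use $d<\varepsilon<4p^2$ and get $R\ge-4p^2(1-3p)\ge-p/3$.

Since $1/3<3/8<19/50<1$, we have $L_0>0$ in each range. This proves (20). $\square$

Theorem 1 also shows that, for given $M$, $a$, $\theta_0$ and $\omega_q$, the axis ratio alone determines $c$.

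### 4.4 Location of the reversal

**Slow rotation.** Fix $c$ and let $a\to0$. The shell shrinks to the photon sphere, given by $(2-\sigma)g=1-3m$, which moves outward as $c$ grows. On it

$$
z\Delta''=\frac m2-\frac{\sigma\delta(1-3m)}{2-\sigma},
$$

which changes sign once. Criterion (12) and the monotonicity of $\mathcal A$ give

$$
\lim_{a\to0}c_*=\frac{M}{2\sigma\delta\,r_*^{2\sigma-1}},\qquad r_*=\Big(3+\frac{2-\sigma}{2\sigma\delta}\Big)M. \tag{21}
$$

For $\omega_q=-2/3$ this gives $r_*=10M/3$ and

$$
\lim_{a\to0}c_*=\frac{3}{50M}.
$$

This is $48\%$ of $c_{\max}$, and just above the largest value plotted in [9].

For the same $\omega_q$, the relation $B_{xx}=-2(1+2s^2\Delta''/\nu)$ yields

$$
\mathcal A^2=1+\frac{s^2\,(10M-3r)}{r(4M-r)(6M-r)}+O(a^3),\qquad r=\frac{1-\sqrt{1-6Mc}}{c}. \tag{22}
$$

As $c\to0$ this becomes $\mathcal A\simeq1+s^2/(18M^2)$, the Kerr value in [13].

**Arbitrary spin, edge-on, $\omega_q=-2/3$.** Here $r_0^2=2M/(3c)$, and $r_0>4M/\sqrt3$ for $c<c_{\max}$. At $r_0$ we have

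$$
\Delta'=1-\frac{2M}{r_0}>0,\qquad \Delta=r_0^2-\frac83Mr_0+a^2 .
$$

By (9), $r_0$ lies on the shell exactly when $(z\Delta'-2\Delta)^2\le4a^2\Delta$. This reduces to

$$
r_0\,(10M-3r_0)^2\le24Ma^2. \tag{23}
$$

Let $r_1>10M/3>r_2>10M/9$ be the two largest roots of the corresponding equation, and put $c_i=2M/(3r_i^2)$. For $c<c_1$, and for $c_2<c<c_{\max}$, the sign of $\Delta''$ is constant on the shell. Continuity in $c$ and the two limits in Theorem 1(b) fix that sign.

The shadow is therefore prolate for $c<c_1$ and oblate for $c_2<c<c_{\max}$, and $c_1\le c_*\le c_2$. The second range is nonempty when $r_2>4M/\sqrt3$, which holds for $a\le0.95M$. At higher spin the ratio $\mathcal A$ still crosses $1$, by Theorem 1.

### 4.5 Observers at finite distance

Let the observer be at $z_O$, beyond the shell, with $\Delta_O=\Delta(z_O)\ne0$. A change of velocity maps circles on the sky to circles, so a comparison with a circle is independent of that velocity (compare [20]).

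Let $\mathcal C$ be the circle through the tips that is symmetric under $y\to-y$. For $z$ on the shell put $\zeta=z_O-z>0$, and define the third divided difference $T$ by

$$
\Delta_O=\Delta+\Delta'\zeta+\tfrac12\Delta''\zeta^2+T\zeta^3 .
$$

**Theorem 2.** *If $T<0$ on the shell, the shadow contains the cap bounded by $\mathcal C$. If $T>0$ on the shell, the shadow lies in that cap.*

*Proof.* Put $\psi=E^{-1}dr/d\lambda$ and $P_O=\Sigma(z_O)-sx$. The variables $(x,y,\psi)$ are projective coordinates for the photon momentum. In them the sky is the quadric

$$
\psi^2=P_O^2-\Delta_O(x^2+y^2),
$$

and circles are its plane sections. The edge of the shadow lies over the curve $\psi(x)=\sqrt{P_O^2-\Delta_OK(x)}>0$. The circle $\mathcal C$ lies over the chord $\bar\psi(x)$ of this curve.

Interior points of the chord are timelike, being convex combinations of two future null vectors. Hence the cap is $y^2\le\bar B(x)$ on $[x_-,x_+]$, where

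$$
\bar B=\frac{P_O^2-\bar\psi^2}{\Delta_O}-x^2,\qquad B-\bar B=\frac{\bar\psi^2-\psi^2}{\Delta_O}.
$$

Set $D=\frac12\Delta''+T\zeta$ and $\nu_O=\Delta'^2-4\Delta D$. Equations (9) and (10) give

$$
\psi^2=\frac{\zeta^2\nu_O}{\Delta'^2},\qquad \psi\psi_x=\frac{s\zeta(\Delta'+2D\zeta)}{\Delta'},\qquad \psi\psi_{xx}+\psi_x^2=s^2+\frac{2s^2\Delta_O\Delta''}{\nu}.
$$

Thus $\nu_O>0$ and $\psi_x^2=s^2(1+4D\Delta_O/\nu_O)$. It follows that

$$
\frac{\psi_{xx}}{\Delta_O}=-\frac{4s^2\Delta'^2\zeta}{\psi\,\nu\,\nu_O}\;T .
$$

If $T<0$, then $\psi/\Delta_O$ is convex and lies below its chord, so $B>\bar B$ between the tips. If $T>0$, the inequalities are reversed. $\square$

For $\omega_q=-2/3$,

$$
T=\frac{c\,r^2(3r_O+r)-2M(r_O+3r)}{8r^3(r+r_O)^3}. \tag{24}
$$

As $r_O\to\infty$, the condition $T>0$ becomes $r>r_0$, in agreement with (12).

The reversal can also be seen inside the cosmological horizon. Take $a\to0$ and $c=1.8/(3.9^2M)$, so that the photon sphere is at $r=3.9M$. At $r_O=5M$ we have $\Delta_O>0$, and the numerator of (24) is $0.62M^2>0$. For small spin, every off-axis observer there sees an oblate shadow.

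## 5 The shadow in a radial power-law plasma

We now add the plasma considered in [9]. At a fixed conserved frequency $E>0$, write

$$
\frac{\omega_e^2}{E^2}=N(r)=\frac{N_0}{r^h},\qquad N_0>0,\quad 0<h\le2 .
$$

This includes the case $h=1$ used there. Rays obey $g^{\mu\nu}p_\mu p_\nu+\omega_e^2=0$. Separation in the coordinates (1) requires $\varrho^2\omega_e^2$ to be a sum of a function of $r$ and a function of $\theta$ [16, 17]. The term $a^2\cos^2\theta\,N(r)$ prevents this, so we use inequalities in place of a Carter constant.

The observer is edge-on and beyond the cosmological horizon. The relation between $(x,y)$ and the sky in Sect. 4.1 is unchanged. We scale $E$ to $1$, so that $L=x+a$ and $P=z-ax$. Define

$$
f=zN,\qquad U(z,x)=\frac{P^2}{\Delta}-f,\qquad Q=p_\theta^2+\Big(\frac{L}{\sin\theta}-a\sin\theta\Big)^2+a^2\cos^2\theta\,N .
$$

The function $f$ is concave and nondecreasing in $z$. Hamilton's equations give

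$$
\Big(\frac{dr}{d\lambda}\Big)^2=\Delta\,(U-Q),\qquad \frac{dQ}{d\lambda}=a^2\cos^2\theta\,\frac{dN}{d\lambda}, \tag{25}
$$

with $Q=x^2+y^2$ at the observer. At a radial turning point in the exterior,

$$
\frac{d^2r}{d\lambda^2}=\frac\Delta2\Big(\partial_rU-a^2\cos^2\theta\,\frac{dN}{dr}\Big)\ge\frac\Delta2\,\partial_rU. \tag{26}
$$

Let $I_0=I\cap\{z\ge z_0\}$. On $I_0$ the function $\Delta$ is positive and concave, and $P$ is affine in $(z,x)$. Hence $U$ is jointly convex in $(z,x)$ there, and it is strictly convex in $z$. The partial minimum

$$
K_N(x)=\inf_{z\in I_0}U(z,x)
$$

is therefore convex.

**Lemma 3.** *Every ray that comes from the event horizon satisfies $x^2+y^2\le K_N(x)$.*

*Proof.* Such a ray has $P>0$ at $z_c$, so $U$ diverges there. Let $z_N$ be the point of $\bar I_0$ at which the infimum is reached. Then $\partial_rU>0$ on $(z_N,z_c)$.

By (26), every turning point in this interval is a strict minimum of $r$. A backward-traced ray that turns there cannot turn again before it leaves through $r_c$. A ray from the event horizon therefore descends monotonically to $z_N$ when traced backwards.

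Along this descent $N$ increases, so $Q$ does not decrease, by (25). Thus $x^2+y^2\le Q\le U(z,x)$ on $(z_N,z_c)$. Letting $z\to z_N$ proves the claim. $\square$

**Theorem 3.** *Let $\theta_0=\pi/2$, $-1<\omega_q<-1/3$, $0<a\le M$ and $0<h\le2$.*

*(a) Suppose that $\Delta''\le0$ on the vacuum shell. Then the shadow in the plasma is oblate at every density for which some equatorial ray crosses the exterior.*

*(b) For every fixed $N_0$, the ratio of height to width of the shadow tends to $0$ as $c\to c_{\max}$.*

For $\omega_q=-2/3$, the hypothesis of (a) holds for $c_2<c<c_{\max}$.

*Proof.* (a) First let $x>x_+$. Then $L>a$, so $Q\ge(L-a)^2=x^2$ along the whole ray. By (7), $P^2/\Delta<x^2$ somewhere in $I$. By (25), the ray cannot cross the exterior.

Now let $x\le x_+$. By (9), the vacuum minimizer satisfies $z(x)\ge z(x_+)\ge z_0$. So $U$ decreases on $I\setminus I_0$, and $K_N=\inf_IU$.

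Rays with $y=0$ stay in the equatorial plane and have $Q=x^2$. They cross the exterior exactly when

$$
\Gamma(x)\equiv\min_{z\in\bar I}\Big[z-ax-\sqrt{\Delta\,(x^2+f)}\Big]>0 .
$$

The function $\Gamma$ is concave and, by hypothesis, positive somewhere. Thus $\{\Gamma\ge0\}$ is an interval $[x_1,x_2]\subset[x_-,x_+]$, and the shadow meets the line $y=0$ in this interval.

We have $K_N=x^2$ at $x_1$ and $x_2$, and $K_N<x^2$ for all $x\le x_+$ outside the interval. Lemma 3 confines the shadow to $x_1\le x\le x_2$. Together with the convexity of $K_N$, it gives

$$
y^2\le K_N(x)-x^2\le(x-x_1)(x_2-x).
$$

This is the disc on the horizontal diameter.

(b) The maximum point $z_m$ of $F$ has $\Delta''\le0$, so it lies in $I_0$. Lemma 3 and the second inequality in (14) give $y^2\le z_m^2/\mu$ throughout the shadow.

For an equatorial ray with $x=-\ell<0$,

$$
\Delta\,(U-x^2)=z^2+2a\ell z-F\ell^2-\Delta f\ge2aM^2\ell-\mu\ell^2-\max_I(\Delta f).
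$$

The last term stays bounded as $c\to c_{\max}$. For small $\mu$, the right side is therefore positive whenever $aM^2/(2\mu)\le\ell\le aM^2/\mu$. All these rays belong to the shadow, so its width is at least $aM^2/(2\mu)$. The ratio of height to width is thus $O(\sqrt\mu)$. $\square$

## 6 Conclusion

We have obtained exact results on the shape of the shadow of the rotating black hole with quintessential energy.

In vacuum:

- For a distant observer, shadows of equal width are strictly nested in $c$, for all $-1<\omega_q<-1/3$, all $0<a\le M$ and all off-axis inclinations.
- The axis ratio approaches one, as reported in [9], only for $c<c_*$. Beyond $c_*$ the shadow is wider than it is tall, and the ratio tends to zero. Equations (21) and (23) locate the transition.
- At finite distance, the sign of the divided difference $T$ on the shell gives a criterion for prolate or oblate shape that holds for every observer velocity.

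In a radial power-law plasma, seen edge-on:

- When the vacuum shell lies beyond $r_0$, the shadow is oblate at every density that leaves it visible.
- At every spin and fixed density, the axis ratio tends to zero as $c\to c_{\max}$.

The nesting is proved for distant observers in vacuum. We do not claim it at finite distance or in plasma, and the plasma problem at general inclination remains open. The reversal is a strong-field property of the model, and it requires values of $c$ far above those suggested by the cosmological dark energy density.
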